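\documentclass[leqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{mathtools,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}{Definition}
\newtheorem*{rems}{Remarks}
\theoremstyle{remark}
\newtheorem*{notation}{Notation}

\def\R{\mathbb R}
\def\C{\mathbb C}
\def\Q{\mathbb Q}
\def\Z{\mathbb Z}
\def\F{\mathcal F}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\GP}{GP}
\DeclareMathOperator{\ph}{ph}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\im}{Im}
\numberwithin{equation}{section}

\title{Miquel Points and the Tropical MacPhersonian Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The tropical MacPhersonian Conjecture, formulated by Alvarez and Geoghegan, says that the phase map from the complex Grassmannian $\Gr(r,\C^n)$ to the space $\Gr(r,T\Phi^n)$ of tropical phased matroids is a weak homotopy equivalence. We disprove it in every rank in which it is not trivially true: {\it for all large $n$ and all $2\le r\le n-2$, the space $\Gr(r,T\Phi^n)$ has strictly more rational homology than $\Gr(r,\C^n)$.} This includes ranks $2$ and $3$, where the corresponding statement about oriented matroids is a theorem. The extra homology comes from Miquel's theorem on four concurrent circles.
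\end{abstract}

\maketitle

\section{Introduction}

\subsection{A Short Outline}
Take a linear subspace of $\C^n$, keep the phases of its Pl\"ucker coordinates, and forget their moduli. What remains is a tropical phased matroid. Most such matroids do not come from subspaces, but one may hope that the space of all of them still has the homotopy type of the Grassmannian. This is the tropical MacPhersonian Conjecture of Alvarez and Geoghegan \cite{AG}, and it motivates their work on topological posets. We show that it is false.

The failure begins in rank $2$, where a subspace is essentially a list of points on the Riemann sphere. Six points that are paired by a M\"obius involution determine four circles with a common point, their Miquel point. Suppose we disturb the phases of the six points in a way that no actual motion could. Then the set of positions available to a seventh point can acquire a small hole where the Miquel point used to be. The hole is present on an open cone of disturbances.

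A single cone contributes no homology. We construct a large configuration in which many such cones intersect in a tiny {\it bounded} polytope. Over this polytope the loops around the holes fit together into a cycle, and the dimension of the cycle is too large for it to come from the Grassmannian.

\subsection{Tropical Phased Grassmannians}
Viro's {\it tropical phase hyperfield} \cite{Vi} is the set $T\Phi=\{0\}\cup S^1\subset\C$, with ordinary multiplication and a multivalued sum. We have $x\boxplus0=\{x\}$. For non-zero $x$ and $y$, the sum $x\boxplus y$ is all of $T\Phi$ if $y=-x$, and otherwise it is the shorter closed arc between $x$ and $y$. Thus $0\in x_1\boxplus\dots\boxplus x_k$ exactly when all terms vanish or $0$ is in the convex hull of the non-zero terms. We write $\ph(z)=z/|z|$ and $\ph(0)=0$.

\begin{Def}[\cite{BB}]
The set $\GP(r,T\Phi^n)$ of (strong) {\it Grassmann-Pl\"ucker functions} consists of the non-zero alternating maps $\varphi\colon[n]^r\to T\Phi$ such that, for all choices of indices,
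$$0\in\boxplus_{k=1}^{r+1}(-1)^k\varphi(a_1,\dots,\hat a_k,\dots,a_{r+1})\,\varphi(a_k,b_1,\dots,b_{r-1}).$$
The {\it tropical phased Grassmannian} is $\Gr(r,T\Phi^n)\coloneqq\GP(r,T\Phi^n)/S^1$.
\end{Def}

The support of such a $\varphi$ is the set of bases of a matroid. We order $T\Phi^N$ by declaring $\varphi\le\psi$ when $\psi$ agrees with $\varphi$ on the support of $\varphi$.

\begin{Def}
The {\it Up topology} on $P\subseteq T\Phi^N$ has as a basis the sets
$$N(\varphi,\epsilon)\coloneqq\{\psi\in P\mid|\psi_s-\varphi_s|<\epsilon\text{ whenever }\varphi_s\ne0\},\qquad\varphi\in P,\quad0<\epsilon<1.$$
\end{Def}

This is the topology of Anderson and Davis \cite{AD2}. When $P$ is compact as a subset of $\C^N$, its open sets are the upward closed sets that are open in the Euclidean sense. We give $\GP(r,T\Phi^n)$ this topology and $\Gr(r,T\Phi^n)$ the quotient topology. Taking phases of Pl\"ucker coordinates defines a continuous map
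$$\rho\colon\Gr(r,\C^n)\to\Gr(r,T\Phi^n).$$
The conjecture, posed as a Question in Section 2 of \cite{AG}, is that $\rho$ is a weak homotopy equivalence.

\subsection{The Order Complex and the Comparison Map}
Let $P\subseteq T\Phi^N-\{0\}$ be compact and semialgebraic as a subset of $\C^N$; an example is $\GP(r,T\Phi^n)$. Its order complex in the sense of \cite{Zi} can be identified with the compact semialgebraic set $\Delta(P)\subset\C^N$ of convex combinations of chains in $P$. The {\it Comparison Map} $f\colon\Delta(P)\to P$, which picks out the top of a chain, is then just $\ph$.

\begin{prop}\label{comparison}
For such $P$, the map $f\colon\Delta(P)\to P$ is a weak homotopy equivalence.
\end{prop}

This is a variant of the Comparison Theorem of \cite{AG}. We prove it directly in Section \ref{appB}.\footnote{The theorem in \cite{AG} assumes an Openness Property, under which their Up topology is the one defined above. That property is not available here. If $\varphi\in\GP(2,T\Phi^4)$ has exactly one zero, then every function above $\varphi$ has two opposite terms in its relation, and this is not an open condition.} The quotient maps by $S^1$ are circle bundles. So $f$ induces a weak homotopy equivalence
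$$\Delta(r,n)\coloneqq\Delta(\GP(r,T\Phi^n))/S^1\longrightarrow\Gr(r,T\Phi^n),$$
whose domain is the order complex of $\Gr(r,T\Phi^n)$.

\subsection{Main Theorem}
Write $b(X)$ for the sum of the rational Betti numbers of $X$. Recall that $b(\Gr(r,\C^n))=\binom nr$.

\begin{thm}\label{main}
There is an integer $n_0$ such that, whenever $n\ge n_0$ and $2\le r\le n-2$,
$$b(\Gr(r,T\Phi^n))=b(\Delta(r,n))>\binom nr.$$
In particular, neither space has the weak homotopy type of $\Gr(r,\C^n)$.
\end{thm}

When $r=1$ or $r=n-1$ we have $\Delta(r,n)=\C P^{n-1}$ and $\rho=f$. Hence:

\begin{cor}
For $n\ge n_0$ and $0<r<n$, the map $\rho$ is a weak homotopy equivalence if and only if $r=1$ or $r=n-1$.
\end{cor}

\begin{rems}
\begin{enumerate}[(i)]
\item Weak and strong Grassmann-Pl\"ucker functions coincide in rank $2$, and Section \ref{general} applies equally to both kinds. So the theorem also holds for the weak Grassmannians.
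\item We do not estimate $n_0$. Nor do we decide whether $\rho$ becomes an equivalence in the direct limit $n\to\infty$.
\end{enumerate}
\end{rems}

\subsection{The place of the theorem}
The original MacPhersonian Conjecture \cite{MZ} compares the real Grassmannian with the poset of oriented matroids; see \cite{AD1} for its role in bundle theory. It holds in rank $2$ by work of Babson \cite{Ba} and Abawonse \cite{Ab}, and in rank $3$ by work of Dobbins \cite{Do}. Theorem \ref{main} shows that the complex analogs of these theorems are false. Several neighboring conjectures about oriented matroids have been refuted, by Mn\"ev and Richter-Gebert \cite{MR} and Liu \cite{Li} for extension spaces, and by Gu and Knauer \cite{GK} for mutation graphs. We do not use those examples.

Some of our ingredients are familiar. Obstructing extensions by violating an incidence theorem is a standard device for oriented matroids, as in \cite{MR}. Encoding arithmetic in a configuration goes back to von Staudt and is the basis of Mn\"ev's Universality Theorem \cite{Mn}. Phases of cross ratios were used to study rank $2$ complex matroids in \cite{BKR}. The connection between Miquel's configuration and alternating products around a hexagon is described by Konopelchenko and Schief \cite{KS}.

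\section{Preliminaries}

\subsection{Uniform matroids of rank 2}\label{uniform}
In rank $2$ we write $\varphi_{ab}$ for $\varphi(a,b)$. There is one relation for each set of four indices, namely
\begin{equation}\label{three}
\varphi_{ac}\varphi_{bd}\in\varphi_{ab}\varphi_{cd}\boxplus\varphi_{ad}\varphi_{bc}.
\end{equation}
We call $\varphi$ {\it uniform} if $\varphi_{ab}\neq0$ for all $a\ne b$. On uniform functions the Up topology is the Euclidean one.

For $n\geq3$, let $U_n$ be the space of uniform functions modulo the {\it rescalings} $\varphi_{ab}\mapsto t_at_b\varphi_{ab}$, where $t\in(S^1)^n$. Each class has exactly one member with $\varphi_{23}=1$ and all $\varphi_{1b}=1$. So $U_n$ is a compact semialgebraic set, and the space of uniform functions is $U_n\times(S^1)^n$. The same construction over $\C$ gives $M_{0,n}\times(\C^*)^n$, where $M_{0,n}$ is the space of $n$ distinct points on the Riemann sphere modulo M\"obius maps. We get a map $\rho\colon M_{0,n}\to U_n$.

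For four distinct points, the three terms of the complex Pl\"ucker relation are the sides of a triangle, which is degenerate exactly when the points lie on a circle. The {\it gap} of the four points is the smallest sine of an angle of this triangle. If the gap is positive, then \eqref{three} remains true when each $\varphi_{ab}$ is rotated through less than a quarter of the gap.

\subsection{Tools from topology and real algebra}
We use the standard facts on triangulation of semialgebraic sets \cite{BCR}, and the following three theorems.

\begin{thm}[\cite{AF}]\label{affine}
A smooth complex affine variety of dimension $k$ has the homotopy type of a finite CW complex of dimension at most $k$.
\end{thm}

This applies to $M_{0,n}$ with $k=n-3$.

\begin{thm}[\cite{BG}]\label{remez}
Let $F\neq0$ be a real polynomial of degree at most $D$, and let $B\subset\R^k$ be a convex body. The set of points of $B$ where $|F|\le\epsilon\sup_B|F|$ has volume at most $4k\epsilon^{1/D}\operatorname{vol}(B)$.
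\end{thm}

\begin{thm}[\cite{AP}, \cite{CS}]\label{torus}
Let a compact torus $T$ act semialgebraically on a compact semialgebraic set $X$, and use rational coefficients. Then $b(X^T)\le b(X)$. If equality holds, then
\begin{enumerate}[\rm(i)]
\item $H^*(X)=\Q\otimes_{H^*(BT)}H_T^*(X)$;
\item $H_T^*(X)\to H_T^*(X^T)$ is injective and has the same image as $H_T^*(X_1)\to H_T^*(X^T)$, where $X_1$ is the union of the orbits of dimension at most $1$.
\end{enumerate}
\end{thm}

\section{The special case of a single Miquel point}\label{single}

Fix a M\"obius involution of the Riemann sphere, written $A\mapsto A'$.

\begin{Def}
An ordered triple $(A,B,C)$ is {\it admissible} if $A,A',B,B',C,C'$ are distinct and, in a coordinate with $A=0$ and $A'=\infty$, the point $B$ is interior to the triangle with vertices $0,C,C'$.
\end{Def}

We need Miquel's theorem together with the order of the points on each circle.

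\begin{lemma}\label{miquel}
If $(A,B,C)$ is admissible, there is a seventh point $m$ such that each of
\begin{equation}\label{four}
(m,A,B,C),\qquad(m,B,C',A'),\qquad(m,C,B',A'),\qquad(m,A,C',B')
\end{equation}
lies on a circle in the cyclic order shown.
\end{lemma}

\begin{proof}
Take $A=0$, $A'=\infty$, $B=1$, $C=v$ and $C'=w$. Then $B'=vw$. After a reflection we may assume $\im v<0<\im w$. Since $1$ is interior to the triangle, the argument of $(v-1)/(w-1)$ lies in $(-\pi,\arg v)$. So $(v-1)/(w-1)=tv-s$ with $s,t>0$. Put
$$m\coloneqq1+s(1-w)=v+tv(1-w).$$
These two expressions give the second and third orders in \eqref{four}.

Both $m$ and $m/v$ lie on the ray from $1$ in the direction $1-w$. The argument decreases along this ray and stays in $(-\pi,0]$. Since $\arg v\in(-\pi,0)$, it follows that $s>t$. Also $sm/v-tm=s-t$. Now four points $a,b,c,d$ lie on a circle in this order exactly when $\frac{(a-b)(c-d)}{(a-d)(b-c)}>0$. This ratio equals $(s-t)/t$ for $(m,0,1,v)$, and $(s-t)/(1+t)$ for $(m,0,w,vw)$.
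\end{proof}

We call $m$ the {\it Miquel point} of the triple, and the four sets in \eqref{four} its {\it Miquel quadruples}.

Let $\varphi^*$ be a Grassmann-Pl\"ucker function given by these seven points. Consider a disturbance $\varphi_{ab}=\varphi^*_{ab}e^{ix_{ab}}$, where the numbers $x_{ab}=x_{ba}$ are real. We do not yet assume that $\varphi$ satisfies any relation. Put
$$\langle a,b,c\rangle\coloneqq\frac{\varphi_{ma}\varphi_{bc}}{\varphi_{mb}\varphi_{ac}}.$$
This is invariant under rescaling, and the relation on $\{m,a,b,c\}$ says that $1\in\langle a,b,c\rangle\boxplus\langle c,b,a\rangle$. When $(m,a,b,c)$ is in cyclic order on a circle, both brackets equal $1$ for $\varphi^*$. We then take $x_{ma}+x_{bc}-x_{mb}-x_{ac}$ as the argument of $\langle a,b,c\rangle$. Define
\begin{align*}
\lambda_0&=\langle B,C',A'\rangle,&\lambda_1&=\lambda_0\langle C,B,A\rangle,&\lambda_2&=\lambda_0\langle A,B,C\rangle,&\lambda_3&=\langle A',C',B\rangle,\\
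\kappa_0&=\langle B',C',A\rangle,&\kappa_1&=\kappa_0\langle C,B',A'\rangle,&\kappa_2&=\langle A,C',B'\rangle,&\kappa_3&=\kappa_0\langle A',B',C\rangle.
\end{align*}
The relations on the four Miquel quadruples become
\begin{equation}\label{rels}
\lambda_0\in\lambda_1\boxplus\lambda_2,\qquad1\in\lambda_0\boxplus\lambda_3,\qquad\kappa_0\in\kappa_1\boxplus\kappa_3,\qquad1\in\kappa_0\boxplus\kappa_2.
\end{equation}

For $k=1,2,3$, the difference $\ell_k\coloneqq\arg\lambda_k-\arg\kappa_k$ does not involve $m$. For instance,
$$\ell_2=x_{BC}-x_{CA}+x_{AB'}-x_{B'C'}+x_{C'A'}-x_{A'B},$$
and $\ell_3$ is obtained from this by exchanging $C$ and $C'$. To organize these sums, put
$$\omega(A,B)\coloneqq x_{AB}+x_{AB'}-x_{A'B}-x_{A'B'},$$
so that $\omega(A',B)=-\omega(A,B)$ and $\omega(A,B')=\omega(A,B)$. Expanding gives
\begin{equation}\label{ell}
\ell_1=\alpha,\qquad2\ell_2=\alpha+\beta+\gamma,\qquad2\ell_3=\alpha+\beta-\gamma,
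\end{equation}
where
\begin{equation}\label{abc}
\alpha=\omega(A,B)-\omega(A,C),\qquad\beta=\omega(B,C)-\omega(B,A),\qquad\gamma=\omega(C,B)-\omega(C,A).
\end{equation}

\begin{Def}
For $\ell\in\R^3$ with $\ell\ge0$, let $H(\ell)$ be the set of points $h$ of the box $\prod_k[0,\ell_k]$ such that $h_j=0$ for some $j$ and $h_k=\ell_k$ for some $k$.
\end{Def}

If some $\ell_k$ is zero, then $H(\ell)$ is the whole box, which is contractible. Otherwise $H(\ell)$ is a hexagon, namely the outline of the box seen from the direction $(1,1,1)$.

\begin{lemma}\label{hole}
Suppose the $x_{ab}$ with $a,b\ne m$ are given, and that $0\le\ell_k<\pi$ for all $k$.
\begin{enumerate}[\rm(i)]
\item If all $\ell_k$ are positive and \eqref{rels} holds, then the numbers $\lambda_ke^{-i\ell_k/2}$, $k=1,2,3$, are not all equal.
\item For $h\in H(\ell)$ there is a unique choice of the $x_{ma}$ with $x_{mC'}=0$ such that
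$$\arg\lambda_k=h_k\quad(k=1,2,3),\qquad\arg\lambda_0=\min(h_1,h_2),\qquad\arg\kappa_0=\max(h_1-\ell_1,h_3-\ell_3).$$
For this choice \eqref{rels} holds.
\end{enumerate}
The same is true with all $\lambda_k,\kappa_k,\ell_k$ replaced by $\lambda_k^{-1},\kappa_k^{-1},-\ell_k$.
\end{lemma}

\begin{proof}
(i) Suppose all three numbers equal $c$. Then $\lambda_k=ce^{i\ell_k/2}$ and $\kappa_k=ce^{-i\ell_k/2}$. So $\lambda_1,\lambda_2,\lambda_3$ lie in one open half circle and $\kappa_1,\kappa_2,\kappa_3$ lie in the opposite one. Open half circles are closed under $\boxplus$. By \eqref{rels}, both contain $1$, which is absurd.

(ii) The five prescribed arguments determine $x_{mC},x_{mA},x_{mA'},x_{mB},x_{mB'}$ respectively. We have $\min_kh_k=0=\max_k(h_k-\ell_k)$. So in each relation of \eqref{rels} the left side equals one of the two summands.

The last statement follows by complex conjugation.
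\end{proof}

Part (i) is the hole mentioned in the Introduction, and part (ii) is a loop around it.

\section{The special case of uniform matroids of rank 2}\label{core}

\begin{thm}\label{unif}
For some $n$, the map $\rho\colon M_{0,n}\to U_n$ is not a rational homology isomorphism.
\end{thm}

{\bf Overall Strategy for the proof:}
\begin{enumerate}[(i)]
\item To a parallelogram in the coordinate $\log z$ we attach six Miquel points. Their holes can all be open only when one linear form $u$ is positive, and then $u$ bounds the sizes of the holes.
\item We find a system of parallelograms for which the inequalities on the forms $u$ cut out an exponentially small simplex.
\item We choose the configuration so that all other quadruples have gaps that are only polynomially small. Their relations are then unaffected by our disturbances.
\item We obtain a cycle in $U_n$ of dimension greater than $n-3$, and detect it with local coefficients.
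\end{enumerate}

\begin{notation}
The construction depends on a large integer $K$. We write $y\lesssim z$ when $y$ is at most $z$ times a constant independent of $K$. Vectors carry the sup norm.
\end{notation}

\subsection{Blocks}\label{blocks}
Let $w_1+w_2=w_3+w_4=2w_0$ in $\C$, and consider the four points $z=e^{w_j}$. The involution $z\mapsto e^{2w_0}/z$ exchanges the first two, the last two, and $0$ with $\infty$. In the coordinate
$$\zeta=\frac{e^{w_0}-z}{e^{w_0}+z}$$
the involution is $\zeta\mapsto-\zeta$. The points $z=0$ and $z=\infty$ become $\zeta=1$ and $\zeta=-1$. The four given points become
$$\pm p_1=\pm\tanh\frac{w_1-w_2}4,\qquad\pm p_2=\pm\tanh\frac{w_3-w_4}4.$$
In this subsection points are named by their $\zeta$-coordinates.

\begin{Def}
A {\it block} on this parallelogram consists of the points $\pm1,\pm p_1,\pm p_2$, four {\it auxiliary points} $\pm q_1,\pm q_2$ such that the six triples
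\begin{equation}\label{triples}
T_{j1}=(1,-p_j,q_1),\qquad T_{j2}=(1,p_j,q_2),\qquad T_{j3}=(p_j,q_2,q_1)\qquad(j=1,2)
\end{equation}
are admissible, and the six Miquel points of these triples.
\end{Def}

\begin{lemma}\label{exist}
There are an integer $M\ge3$ and points $q_1^0,q_2^0$ such that the triples \eqref{triples} are admissible whenever $q_k=q_k^0$ and $p_j=i\tan(t_j/4M)$ with $t_j\in[2\pi,8\pi]$.
\end{lemma}

\begin{proof}
Let $c\notin\R$, and let $b=t+sc$ with $t>0$ and $-1<s<1$. Then $(1,\epsilon b,\epsilon c)$ is admissible for small $\epsilon>0$, uniformly on compact sets of such pairs $(b,c)$. Indeed, in the coordinate $\epsilon^{-1}\zeta/(1+\zeta)$ the point $\epsilon b$ tends to $b$, while the triangle in the definition tends to the half strip $\{t+sc\mid t\ge0,\ |s|\le1\}$.

Put $q_1^0=R(1+i)/M$ and $q_2^0=R(-2+2i)/M$. The map $\zeta\mapsto p_j/\zeta$ commutes with the involution. It carries $T_{j3}$ to $(1,\epsilon(1-i),\epsilon(2+2i))$, where $0<\epsilon\le\mathrm{const}/R$ for all large $M$. Since $1-i=2-\frac12(2+2i)$, we can fix $R>2\pi$ so that $T_{j3}$ is admissible.

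Now let $M\to\infty$. Then $Mp_j\to i\tau$, where $\tau=t_j/4\in[\pi/2,2\pi]$. We have
$$-i\tau=\tau-\frac\tau R\,Mq_1^0,\qquad i\tau=\tau+\frac\tau{2R}\,Mq_2^0.$$
So the criterion, with $\epsilon=1/M$, applies to $T_{j1}$ and $T_{j2}$.
\end{proof}

We fix these $M,q_1^0,q_2^0$ from now on. Give $T_{11},T_{12},T_{23}$ the sign $+$, and give $T_{21},T_{22},T_{13}$ the sign $-$. For a disturbance $x$ of a block, let $L\in\R^{18}$ list the vectors $\ell$ of the six triples, each multiplied by its sign. Put
$$u\coloneqq\omega(1,p_1)-\omega(1,p_2).$$
Call $x_{ab}$ {\it private} if it involves an auxiliary point of the block and no Miquel point.

\begin{lemma}\label{block}
\begin{enumerate}[\rm(i)]
\item The number $u$ is determined by $L$. If $L\ge0$, then $u\ge0$ and $|L|\lesssim u$.
\item The set of values of $L$ obtained by varying only the private variables depends only on $u$. If $u>0$, this set contains a vector with all entries positive.
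\item This set is an affine space of dimension at least $8$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $\alpha_{jk},\beta_{jk},\gamma_{jk}$ be the numbers \eqref{abc} for $T_{jk}$, multiplied by its sign. Using $\omega(-p_j,\cdot)=-\omega(p_j,\cdot)$, we find
\begin{gather*}
\alpha_{11}+\alpha_{21}=\alpha_{12}+\alpha_{22}=u,\\
\beta_{j1}+\beta_{j2}+\alpha_{j3}=0\quad(j=1,2),\\
\beta_{13}+\beta_{23}=\gamma_{12}+\gamma_{22}.
\end{gather*}
By \eqref{ell}, the condition $L\ge0$ says that $\alpha_{jk}\ge0$ and $\alpha_{jk}+\beta_{jk}\ge|\gamma_{jk}|$. For $k\le2$, the first line then gives $0\le\alpha_{jk}\le u$, and so $\beta_{jk}\ge-u$. The second line now bounds $\beta_{j1}$, $\beta_{j2}$ and $\alpha_{j3}$. Hence $\gamma_{j1}$ and $\gamma_{j2}$ are bounded. Since $\beta_{j3}\ge-\alpha_{j3}$, the third line bounds $\beta_{j3}$, and then $\gamma_{j3}$ is bounded too. All these bounds are constant multiples of $u$.

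(ii) The four variables joining two pairs $\pm A$ and $\pm B$ can give $\omega(A,B)$ and $\omega(B,A)$ arbitrary values. So the private variables freely control every $\omega$ that occurs in $L$, except for $\omega(1,p_j)$ and $\omega(p_j,1)$. Moreover, $L$ does not change if, for a fixed $A$, one constant is added to all the $\omega(A,\cdot)$. We may therefore assume that $\omega(1,p_1)=u$ and that the other three exceptions vanish. This proves the first statement.

Now take $\omega(1,q_1)=\omega(1,q_2)=u/2$ and $\omega(p_1,q_1)=-\omega(p_2,q_1)=u/4$, and let the remaining ones be zero. Then every $\gamma_{jk}$ vanishes, and every $\alpha_{jk}$ and $\alpha_{jk}+\beta_{jk}$ is at least $u/4$.

(iii) The eight numbers $\beta_{jk},\gamma_{jk}$ with $k\le2$ can be prescribed by means of $\omega(p_j,q_k)$ and $\omega(q_k,p_j)$.
\end{proof}

\subsection{An almost consistent system of parallelograms}\label{system}
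We use two periodic orbits of the doubling map of the circle which very nearly meet. Take a directed graph made of two directed cycles, of lengths $K$ and $K+1$, with one common vertex $v_0$. For the vertex $v$ that is $k$ steps after $v_0$, put
$$\xi_v=\frac{2^k\cdot2\pi}{2^K-1}\quad(\text{short cycle, }0\le k<K),\qquad\xi_v=\frac{2^k\cdot4\pi}{2^{K+1}-1}\quad(\text{long cycle, }1\le k\le K).$$
Let
$$\delta\coloneqq\frac{2\pi}{2^K-1}-\frac{4\pi}{2^{K+1}-1}=\frac{2\pi}{(2^K-1)(2^{K+1}-1)}.$$
On an arc $v\to v'$ we have $2\xi_v-\xi_{v'}\equiv0$ modulo $2\pi$, with two exceptions. The value is $2\delta$ on the first arc of the long cycle, and $-\delta$ on its last arc.

\medskip
{\it Large parallelograms.} Take complex parameters $s$ and $s_v$. For each vertex $v$ and each arc $a\colon v\to v'$, define
$$o=s,\quad\tilde o=-s,\qquad y_v=s_v,\quad\tilde y_v=i\xi_v-s_v,\qquad y_a=s+s_{v'}-s_v,\quad\tilde y_a=i\xi_v-y_a.$$
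To the arc $a$ we attach three quadruples $(w_1,w_2;w_3,w_4)$:
\begin{equation}\label{large}
(y_v,\tilde y_v;y_a,\tilde y_a),\qquad(y_v,y_a;o,y_{v'}),\qquad(\tilde y_v,\tilde y_a;\tilde o,\tilde y_{v'}).
\end{equation}
Each satisfies $w_1+w_2-w_3-w_4\equiv i\varepsilon$ modulo $2\pi i$. Here $\varepsilon=0$, except for the third quadruples of the two exceptional arcs, where $\varepsilon$ is $2\delta$ and $-\delta$.

\medskip
{\it Subdivision.} Fix one of the quadruples. Choose representatives modulo $2\pi i$ of $V=w_3-w_1$ and $W=w_4-w_1$ whose values at zero parameters satisfy $V^0\in i[4\pi,6\pi]$ and $W^0\in i[0,2\pi]$. Take new parameters $\sigma_j,\tau_j$ for $0<j<M$, used for this quadruple only. Put
$$V_0=W_0=0,\qquad V_j=jV^0/M+\sigma_j,\quad W_j=jW^0/M+\tau_j,\qquad V_M=V,\quad W_M=W.$$
The points $w_1+V_j+W_k$ form a grid of $M^2$ exact parallelograms, which we call {\it cells}. In each cell we take the diagonal from $(j-1,k-1)$ to $(j,k)$ as the first pair. Three corners of the grid are $w_1,w_3,w_4$, and the corner $(M,M)$ is $w_2-i\varepsilon$.

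At zero parameters the diagonals of each cell are $(V^0\pm W^0)/M$, which lie in $i[2\pi,8\pi]/M$. So Lemma \ref{exist} puts a block on each cell. We let its auxiliary points vary, by multiplying the initial $z$-coordinates of $q_1$ and $q_2$ by the exponentials of two more parameters. By compactness there is $\eta>0$, independent of $K$, such that all triples remain admissible while the exponential of every parameter stays in the closed disk of radius $\eta$ about $1$.

\medskip
{\it The configuration.} The {\it base points} are the exponentials of the entries of \eqref{large} and of the grid points other than corners. Our configuration consists of $0$, $\infty$, the base points, and the auxiliary and Miquel points of all blocks. The corner $(M,M)$ of a grid is represented in the configuration by the base point $e^{w_2}$. Thus two blocks have one point displaced, by an amount of order $\delta$.

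The number of blocks is $g=3(2K+1)M^2$. The number of points is
\begin{equation}\label{count}
n\le2+4g+4g+6g=14g+2.
\end{equation}

\begin{prop}\label{generic}
There is a constant $c$ such that, for all large $K$, the parameters can be chosen so that the $n$ points are distinct and every set of four of them, other than a Miquel quadruple, has gap at least $K^{-c}$.
\end{prop}

This is proved in Section \ref{appA}. We fix such parameters.

\subsection{A small polytope}
Let $\varphi^0$ be the Grassmann-Pl\"ucker function of the configuration, formed with the vectors $(z,1)$ and $(1,0)$. Consider disturbances $\varphi_{ab}=\varphi^0_{ab}e^{ix_{ab}}$. On the pairs that occur in the Miquel quadruples of a block $G$, we may regard $\varphi$ as a disturbance of the exact block by $x+x^G$. Here $x^G$ accounts for the displaced point, if there is one, and $|x^G|\lesssim\delta$.

Section \ref{blocks} now gives affine functions $L_G(x)$ and $u_G(x)$. Put $\theta(w)\coloneqq x_{0w}-x_{\infty w}$ for each base point, named by its logarithm $w$. If the cell of $G$ has vertices $(w_1,w_2;w_3,w_4)$, then
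$$u_G=\varepsilon_G+\theta(w_1)+\theta(w_2)-\theta(w_3)-\theta(w_4).$$
Here $\varepsilon_G=\varepsilon$ for the cell at the corner $(M,M)$ of its grid, and $\varepsilon_G=0$ for the other cells.

If $G$ belongs to the $k$th arc of the cycle of length $\nu$, put $\mu_G=\pm2^{\nu-k}/(2^\nu-1)$. The sign is $+$ on the long cycle and $-$ on the short one.

\begin{lemma}\label{hyperplane}
The vectors $u=(u_G)$ that occur are exactly those with $\sum_G\mu_Gu_G=\delta$. Each of them occurs for some $\theta$ with $|\theta|\lesssim|u|+\delta$.
\end{lemma}

\begin{proof}
The sum of the numbers $u_G-\varepsilon_G$ over a grid telescopes to the alternating sum of $\theta$ over its corners. Put $\Theta_v=\theta(y_v)+\theta(\tilde y_v)-\theta(o)-\theta(\tilde o)$. By \eqref{large}, the sum $d_a$ of the numbers $u_G-\varepsilon_G$ over the three grids of an arc $a\colon v\to v'$ is
$$d_a=2\Theta_v-\Theta_{v'}.$$
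On a cycle of length $\nu$, these equations have a unique solution for any $d_1,\dots,d_\nu$. In that solution every $\Theta_v$ is a convex combination of the $d_k$, and $\Theta_{v_0}=\sum_k2^{\nu-k}d_k/(2^\nu-1)$. The two cycles give the same $\Theta_{v_0}$ exactly when $\sum\mu_G(u_G-\varepsilon_G)=0$. This is the stated equation, because
$$\sum\mu_G\varepsilon_G=\frac{2^K\cdot2\delta-\delta}{2^{K+1}-1}=\delta.$$

Conversely, suppose $u$ satisfies the equation. Solve for the $\Theta_v$. Put $\theta(y_v)=\Theta_v$ and $\theta(\tilde y_v)=\theta(o)=\theta(\tilde o)=0$. For each arc, choose $\theta(y_a)$ and then $\theta(\tilde y_a)$ so that its second and first grids have the required sums. The third grid then has the required sum as well. Finally, the values at the non-corner points of a grid can distribute its sum among the cells in any way. To see this, note that an $M\times M$ array with sum zero is the array of mixed differences of its partial sums, and these vanish at the four corners. Each step changes bounds by at most a constant factor.
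\end{proof}

Let $\mathbb A\subseteq\R^{18g}$ be the image of the affine map
$$x\mapsto\ell(x)\coloneqq\big(\sgn(\mu_G)L_G(x)\big)_G,$$
and let $E\coloneqq\{\ell\in\mathbb A\mid\ell\ge0\}$.

\begin{prop}\label{polytope}
The set $E$ is a compact polytope and contains a point with all entries positive. Its dimension is $d=\dim\mathbb A\ge8g$. The map $x\mapsto\ell(x)$ has a continuous section over $E$, and on this section $|\ell|,|x|\lesssim2^{-K}$.
\end{prop}

\begin{proof}
Lemma \ref{block} applies equally to $(-L,-u)$. So on $E$ every term $\mu_Gu_G$ is non-negative. These terms add up to $\delta$. Therefore
$$|u_G|\le\delta/|\mu_G|\le2\pi/(2^K-1),$$
and $|\ell|\lesssim2^{-K}$ by Lemma \ref{block}(i).

By Lemma \ref{hyperplane} we can make every $\mu_Gu_G$ positive. Different blocks have different private variables. So Lemma \ref{block}(ii) gives a point of $E$ with all entries positive, and Lemma \ref{block}(iii) gives $d\ge8g$.

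Given $\ell\in E$, choose $\theta$ as in Lemma \ref{hyperplane} for the corresponding $u$. Set $x_{0w}=\theta(w)$, and set all other non-private variables equal to zero. By Lemma \ref{block}(ii), the private variables can then be chosen so that $\ell(x)=\ell$. In each block they solve one fixed linear system, whose right side has size $\lesssim2^{-K}$. So they can be chosen of that size. Do this at the vertices of $E$, and extend linearly over a triangulation of $E$ with no new vertices.
\end{proof}

\subsection{Proof of Theorem \ref{unif}}
Number the Miquel points by $j=1,\dots,6g$, and write $\ell=(\ell^j)$ with $\ell^j\in\R^3$. The $j$th triple has an overall sign, namely its sign in its block $G$ times $\sgn(\mu_G)$. Let $\lambda_k^j$ and $\kappa_k^j$ be its quantities from Section \ref{single}, inverted if this sign is negative. Then $\lambda_k^j/\kappa_k^j=\exp(i\ell_k^j)$ for $k=1,2,3$.

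\medskip
{\it The cycle.} Consider the compact polyhedron
$$\Sigma\coloneqq\{(\ell,h^1,\dots,h^{6g})\mid\ell\in E,\ h^j\in H(\ell^j)\}.$$
For a point of $\Sigma$, take the disturbance given by Proposition \ref{polytope} on the pairs without Miquel points. Use Lemma \ref{hole}(ii) on the pairs joining a Miquel point to its own six points, and use zero on all other pairs. The result $x$ is continuous on $\Sigma$, and $|x|\lesssim2^{-K}$.

The relations on the Miquel quadruples hold by Lemma \ref{hole}(ii). For large $K$ all other relations hold by Proposition \ref{generic}, since $|x|<K^{-c}/4$. So we have a map $\Sigma\to U_n$.

Let $\Sigma_\partial$ be the part of $\Sigma$ over $\partial E$. At a point of $\partial E$ some entry of $\ell$ vanishes. The fiber over that point is therefore homotopy equivalent to a torus of dimension less than $6g$. Since $\dim\partial E=d-1$, the Leray spectral sequence shows that $\Sigma_\partial$ has no cohomology in degrees $\ge d+6g-1$. Hence the map
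$$H_{d+6g}(\Sigma;\C)\to H_{d+6g}(\Sigma,\Sigma_\partial;\C)$$
is onto. The space $\Sigma-\Sigma_\partial$ is the product of the interior of $E$ with a torus of dimension $6g$. Choose a class $[\Sigma]$ that maps to its fundamental class.

\medskip
{\it Detecting the cycle.} Fix $\bar\ell\in E$ with all entries positive. Let $\mathbb T\coloneqq\exp(i\mathbb A)$, a translate of a $d$-dimensional torus, and let $T^2\coloneqq(S^1)^3/S^1$. The functions $\lambda_k^j/\kappa_k^j$ define a map $U_n\to\mathbb T$. For each $j$ define
$$t_j\colon U_n\to T^2,\qquad t_j=\big[\lambda_k^j\exp(-i\bar\ell_k^j/2)\big]_{k=1,2,3}.$$
Put $\Omega=(T^2-\{1\})^{6g}$. By Lemma \ref{hole}(i), these maps together send $U_n$ into
$$Y\coloneqq Y'\cup\big(\{e^{i\bar\ell}\}\times\Omega\big),\qquad\text{where }Y'\coloneqq\big(\mathbb T-\{e^{i\bar\ell}\}\big)\times(T^2)^{6g}.$$

Let $\mathcal L$ be a complex local system of rank one on $(T^2)^{6g}$ which is non-trivial on each factor. We pull it back to all our spaces. It is trivial on $\Sigma$, because $\Sigma$ maps into a small ball. So $[\Sigma]$ defines a class in $H_{d+6g}(U_n;\mathcal L)$. We claim that its image in
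$$H_{d+6g}(Y,Y';\mathcal L)\cong H_d\big(\mathbb T,\mathbb T-\{e^{i\bar\ell}\}\big)\otimes H_{6g}(\Omega;\mathcal L)$$
is not zero. The isomorphism is excision to the open subset $\mathbb T\times\Omega$ of $Y$.

The exponential map is injective on the small set $E$. So the image of $[\Sigma]$ can be computed over a small ball about $\bar\ell$. It is the local orientation class of $\mathbb T$ times the class of the product of the loops $t_j(H(\bar\ell^j))$. Each of these loops is the outline of a small box centered at $1$, so it goes once around the puncture. Since $H_2(T^2;\mathcal L)=0$, the boundary map
$$H_2(T^2,T^2-\{1\};\mathcal L)\to H_1(T^2-\{1\};\mathcal L)$$
is injective. So each loop has non-zero class, and the K\"unneth formula proves the claim. Thus
\begin{equation}\label{nonzero}
H_{d+6g}(U_n;\mathcal L)\ne0.
\end{equation}

\medskip
{\it Conclusion.} By \eqref{count} we have $d+6g\ge14g>n-3$. So $H_{d+6g}(M_{0,n};\mathcal L)=0$ by Theorem \ref{affine}.

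Suppose $\rho\colon M_{0,n}\to U_n$ were a rational homology isomorphism. Replace it by an inclusion of finite complexes. The relative chain complex with coefficients in $\mathcal L$ is finite dimensional, and its matrices depend continuously on the monodromy of $\mathcal L$. It is exact for trivial monodromy. Ranks of matrices cannot drop under small perturbations, so it is exact for all nearby monodromies. Some of these are non-trivial on every factor, and this contradicts \eqref{nonzero}.\qed

\section{The special case $r=2$}\label{ranktwo}

From now on $n_1$ is the least $n$ as in Theorem \ref{unif}. Since $U_3$ is a point, $n_1\ge4$.

\begin{thm}\label{two}
The map $\rho\colon\Gr(2,\C^{n_1})\to\Gr(2,T\Phi^{n_1})$ is not a rational homology isomorphism.
\end{thm}

We must show that non-uniform matroids do not cancel the extra homology.

\begin{notation}
For $X\subseteq\GP(2,T\Phi^k)$, let $X^\C$ be the set of non-zero decomposable vectors in $\Lambda^2\C^k$ whose phases lie in $X$. Let $D(X)$ be the relative rational homology of the map $\rho\colon X^\C\to X$. Let $D_k$ be its value on the set of uniform functions. By Section \ref{uniform}, $D_k=0$ for $2\le k<n_1$, while $D_{n_1}\ne0$.
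\end{notation}

\subsection{Collisions}
Suppose $\varphi\in\GP(2,T\Phi^k)$ has no loops, i.e. for each $a$ some $\varphi_{ab}$ is non-zero. By \eqref{three}, the condition $\varphi_{ab}=0$ is an equivalence relation. So $\varphi$ determines a partition of $[k]$ with at least two parts.

By a {\it family} on $[k]$ we mean a non-empty set $\F$ of such partitions which is closed under refinement. The loopless $\varphi$ with partition in $\F$ form an open subset $P_\F$ of $\GP(2,T\Phi^k)$. It is compact and semialgebraic in the Euclidean sense.

\begin{prop}\label{collide}
Let $\F$ be a family on $[k]$, where $k\le n_1$, and suppose all its parts have size at most $n_1-2$. Then inclusion induces an isomorphism $D_k\to D(P_\F)$. In particular, $D(P_\F)=0$ for every family with $k<n_1$.
\end{prop}

\begin{proof}
We use induction on $k$, and then on $|\F|$. If all parts are singletons there is nothing to prove. Otherwise let $J$ be a part of the largest size occurring in $\F$, and put $I=[k]-J$. The members of $\F$ that do not have $J$ as a part form a smaller family $\F'$. It is enough to show that
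\begin{equation}\label{pair}
\rho\colon(P_\F^\C,P_{\F'}^\C)\to(P_\F,P_{\F'})
\end{equation}
is a rational homology isomorphism.

\medskip
{\it The tropical side.} Let $Z=P_\F-P_{\F'}$, and let ${\uparrow}Z$ be the set of functions lying above some element of $Z$. Since $|J|$ is maximal, $Z$ is downward closed in $P_\F$. So
$$\Delta(P_\F)=\Delta(P_{\F'})\cup\Delta({\uparrow}Z),$$
and these two sets intersect in $\Delta({\uparrow}Z-Z)$. Excision for compact semialgebraic sets and Proposition \ref{comparison} show that
\begin{equation}\label{exc}
H_*({\uparrow}Z,{\uparrow}Z-Z)\cong H_*(P_\F,P_{\F'}).
\end{equation}

Fix $i_0\in I$ and $j_0\in J$. For $\varphi\in Z$ and $j\in J$, put $t_j=\varphi_{i_0j}/\varphi_{i_0j_0}$. By \eqref{three}, $\varphi_{ij}=t_j\varphi_{ij_0}$ for all $i\in I$. Hence $Z\cong P_{\mathcal G}\times(S^1)^{|J|-1}$ for a family $\mathcal G$ on $I\cup\{j_0\}$. The same description holds over $\C$, so $D(Z)=0$ by induction.

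Let $Q$ be the space of Grassmann-Pl\"ucker functions $\chi$ on $J\cup\{*\}$ with $\chi_{*j}=1$ for all $j\in J$. It has a least element $\chi^0$, which vanishes on $J\times J$. So $Q$ is contractible, as is $Q^\C\cong\C^{|J|-1}$. Also $(Q-\{\chi^0\})\times(S^1)^J\cong P_{\mathcal H}$, where $\mathcal H$ consists of the proper refinements of $\{J,\{*\}\}$. This is a family on $|J|+1<n_1$ elements, and if $|J|+1=k$ it has fewer members than $\F$. So $D(Q-\{\chi^0\})=0$ by induction.

Given $\varphi\in Z$ and $\chi\in Q$, replace the zeros of $\varphi$ on $J\times J$ by $t_jt_{j'}\chi_{jj'}$. The result is again a Grassmann-Pl\"ucker function. Indeed, a relation with at most one index in $J$ is unchanged. A relation with exactly two has two opposite non-zero terms. A relation with three or four is a rescaled relation for $\chi$. Every element of ${\uparrow}Z$ arises uniquely in this way, so
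$$({\uparrow}Z,{\uparrow}Z-Z)\cong Z\times(Q,Q-\{\chi^0\}).$$
By the K\"unneth formula and \eqref{exc}, the resulting map
\begin{equation}\label{model}
\rho\times\rho\colon Z^\C\times(Q^\C,Q^\C-\{\chi^0\})\to(P_\F,P_{\F'})
\end{equation}
is a rational homology isomorphism.

\medskip
{\it The complex side.} A decomposable vector $p$ with $p_{i_0j_0}\ne0$ has free coordinates $p_{i_0a}$ and $p_{j_0a}$. For $p\in Z^\C$ and $\chi\in Q^\C$, define $\tau(p,\chi)$ by changing $p_{j_0j}$ from $0$ to $t_j\chi_{j_0j}$ for each $j\in J$. The Pl\"ucker relation gives
$$\tau(p,\chi)_{jj'}=t_jt_{j'}\chi_{jj'}\qquad(j,j'\in J).$$
Regard $Q^\C$ as a vector space with origin $\chi^0$. For a suitable positive continuous function $\epsilon$, the map $\tau$ identifies $\{(p,\chi)\mid|\chi|<\epsilon(p)\}$ with an open neighborhood of $Z^\C$ in $P_\F^\C$. By excision, we may restrict both \eqref{pair} and \eqref{model} to this set.

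There the two are homotopic as maps of pairs. At time $s\in[0,1]$, use the phases of $\tau(p,\chi)$ on $J\times J$ and the phases of $\tau(p,s\chi)$ elsewhere. For $s>0$ this is $\rho(\tau(p,s\chi))$, and for $s=0$ it is \eqref{model}. The homotopy is continuous because each coordinate is the phase of a continuous function.
\end{proof}

\subsection{Proof of Theorem \ref{two}}
Write $n=n_1$. By the Gysin sequence it is enough to show that $D(\GP(2,T\Phi^n))\ne0$. Cover this space by the open sets $\{\varphi_{ab}\ne0\}$. Their intersections are the sets
$$X_\Gamma=\{\varphi\mid\varphi_{ab}\ne0\text{ for all edges }ab\text{ of }\Gamma\},$$
where $\Gamma$ is a graph on $[n]$ with at least one edge. There are three cases. In the first two, the deformation multiplies certain coordinates by $s\in[0,1]$ over $\C$, and by $\ph(s)$ over $T\Phi$.
\begin{enumerate}[(i)]
\item {\it $\Gamma$ has isolated vertices.} Send all coordinates involving those vertices to zero. This deforms $X_\Gamma$ onto a set $P_\F$ on fewer elements. So $D(X_\Gamma)=0$.
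\item {\it $\Gamma$ is a spanning star.} Send all coordinates outside $\Gamma$ to zero. This deforms $X_\Gamma$ onto $(S^1)^{n-1}$ and $X_\Gamma^\C$ onto $(\C^*)^{n-1}$. So $D(X_\Gamma)=0$.
\item {\it $\Gamma$ is neither.} Then $X_\Gamma=P_\F$, where all parts in $\F$ have size at most $n-2$. So $D_n\to D(X_\Gamma)$ is an isomorphism, by Proposition \ref{collide}.
\end{enumerate}

The Mayer-Vietoris spectral sequence therefore has $E^1=C_*\otimes D_n$ and $E^2=H_*(C_*)\otimes D_n$. Here $C_*$ is the relative simplicial chain complex spanned by the graphs of type (iii).

By inclusion-exclusion, the sum of $(-1)^{\#\text{edges}}$ over graphs without isolated vertices is $(-1)^n(1-n)$. The spanning stars contribute $n(-1)^{n-1}$ to this sum. So $C_*$ has Euler characteristic $\pm1$, and $E^2\ne0$. The non-zero term of $E^2$ in which both degrees are largest survives to $E^\infty$.\qed

\section{The General Case}\label{general}

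The torus $T=(S^1)^n$ acts by rescaling on the compact semialgebraic set $\Delta(r,n)\subseteq\mathbb P(\Lambda^r\C^n)$. Its fixed points are the $\binom nr$ coordinate points. By Theorem \ref{torus}, the {\it excess}
$$\operatorname{ex}(r,n)\coloneqq b(\Delta(r,n))-\binom nr$$
is non-negative.

\begin{lemma}\label{formal}
If $\operatorname{ex}(r,n)=0$, then $\rho\colon\Gr(r,\C^n)\to\Gr(r,T\Phi^n)$ is a rational homology isomorphism.
\end{lemma}

\begin{proof}
The equality case of Theorem \ref{torus} applies to both $\Delta(r,n)$ and $\Gr(r,\C^n)$. A point of either space has an orbit of dimension at most $1$ exactly when its support is one basis, or two bases differing by an exchange. All points with such supports belong to both spaces. So the two spaces have the same set $X_1$, and the equivariant maps $f$ and $\rho$ agree on it.

It follows from Theorem \ref{torus}(ii) that $\rho^*(f^*)^{-1}$ is an isomorphism in equivariant cohomology. By Theorem \ref{torus}(i) it is an isomorphism in ordinary cohomology.
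\end{proof}

\begin{lemma}\label{pascal}
For $0<r<n$ we have $\operatorname{ex}(r,n)\ge\operatorname{ex}(r,n-1)+\operatorname{ex}(r-1,n-1)$.
\end{lemma}

\begin{proof}
A point is fixed by the last circle factor of $T$ exactly when $n$ belongs to none of its bases or to all of them. So the fixed set of this circle is $\Delta(r,n-1)\sqcup\Delta(r-1,n-1)$. Apply Theorem \ref{torus}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Theorem \ref{two} and Lemma \ref{formal} give $\operatorname{ex}(2,n_1)>0$. By Lemma \ref{pascal}, $\operatorname{ex}(r,n)>0$ whenever $r\ge2$ and $n-r\ge n_1-2$. If $n\ge n_0\coloneqq2n_1$, this covers all $r$ with $2\le r\le n/2$. Duality of Grassmann-Pl\"ucker functions \cite{BB} gives $\Delta(r,n)\cong\Delta(n-r,n)$, which covers the remaining ranks.
\end{proof}

\section{Appendix on general position}\label{appA}

Here we prove Proposition \ref{generic}. We first show that no unwanted quadruple lies on a circle for all values of the parameters. Then we make this quantitative.

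\subsection{Miquel points as functions}
Use the involution $\zeta\mapsto-\zeta$. Admissible triples form a non-empty open set. So, by Lemma \ref{miquel} and analytic continuation, for a generic triple the four circles through $(\pm A,\pm B,\pm C)$ with an even number of minus signs have a common point $m(A,B,C)$. This point is symmetric in $A,B,C$ and odd in each of them.

It is the second intersection point of the circles through $(A,B,C)$ and $(-A,-B,C)$. Hence it is a rational function of the real coordinates, and it is continuous wherever these two circles are distinct. Hence also $C\mapsto m(A,B,C)$ is generically an involution, so its image has interior points. We need two special values:
\begin{equation}\label{special}
m(A,B,C)=AB/\overline C\quad\text{if }A,B\in\R,\qquad m(A,B,C)=AB\overline C/|A|^2\quad\text{if }|A|=|B|.
\end{equation}
The first holds because the origin has power $AB$ with respect to both circles. The second holds because both circles are symmetric about the perpendicular bisector of $A$ and $B$.

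\subsection{No accidental circles}
The logarithms of the base points are affine functions of the parameters $s,s_v,\sigma_j,\tau_j$. Their linear parts have integer coefficients and the following properties.
\begin{enumerate}[(P1)]
\item They are pairwise distinct.
\item No third one lies on the affine line through those of two opposite vertices of a cell.
\item The two diagonals of a cell, together with any one diagonal of another cell, have independent linear parts.
\end{enumerate}
Property (P1) is immediate from the formulas. For (P2), some $\sigma_j$ has coefficient $0$ at one end of the diagonal and $1$ at the other, and it has coefficient $0$ or $1$ in every base point. For (P3), the parts of the diagonals involving grid parameters are $(\sigma_j-\sigma_{j-1})\pm(\tau_k-\tau_{k-1})$, where terms with index $0$ or $M$ are omitted. Since $M\ge3$, no two of the forms $\sigma_j-\sigma_{j-1}$ are proportional, and likewise for $\tau$.

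Call the auxiliary and Miquel points of a block its {\it inner points}.

\begin{lemma}\label{accident}
Take four points of the configuration which are not a Miquel quadruple. Consider only these four points and the blocks having one of them as an inner point. Give the logarithms of the base points involved any constant terms for which the cells of these blocks are exact parallelograms. Then the four points do not lie on a circle for all values of the parameters.
\end{lemma}

\begin{proof}
Suppose they do. By analytic continuation we may let the parameters be arbitrary complex numbers.

First suppose that none of the four is a Miquel point. Each is then $0$, $\infty$, or the exponential of an affine function, and the linear parts are distinct. Along a suitable ray of parameters we can number the points so that $|z_1|\ll|z_2|\ll|z_3|\ll|z_4|$. The cross ratio
$$\frac{(z_1-z_2)(z_3-z_4)}{(z_1-z_3)(z_2-z_4)}$$
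then tends to zero without vanishing identically. It is therefore a non-constant holomorphic function, so it is not always real. This is a contradiction.

So one of the four is a Miquel point $m$, belonging to a triple $T_{jk}$ of a block $G$. Work in the $\zeta$-coordinate of $G$, and in each block use $q_1,q_2$ themselves as parameters. Let $\Lambda$ be the circle $\R p_j\cup\{\infty\}$. We define a set $S$ of parameters on which all three pairs of $T_{jk}$ lie on $\Lambda$. If $k=3$, we require $q_1,q_2\in\R p_j$. If $k\le2$, we require that $q_k$ and the $j$th diagonal of the cell be real.

In both cases $S$ is parametrized analytically by a real affine space. So finitely many analytic inequations hold at a generic point of $S$ as soon as each of them holds somewhere on $S$.

\medskip
{\it Claim. At a generic point of $S$, the points under consideration other than $m$ are continuous and pairwise distinct, and only the three pairs of $T_{jk}$ lie on $\Lambda$.}

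\medskip
{\it Points of $G$.} Rescale $\zeta$ so that $\Lambda$ is the real line. Call the three pairs on it $\pm a_1,\pm a_2,\pm a_3$, and the other two pairs $\pm b_1,\pm b_2$. By (P3), these take all generic values up to a common real factor. We may test the Claim where $|b_1|=|b_2|$. By \eqref{special}, the other five Miquel points are then of the form
$$\pm a_ha_i/\overline{b_l}\qquad\text{or}\qquad\pm a_ib_1b_2/|b_1|^2,$$
with a different set of indices for each. Generically these are non-real, distinct from one another, and distinct from the $\pm b_l$. The formulas also show that each inner point of $G$ other than $m$ moves when $q_1,q_2$ move within $S$. So it differs from every base point.

{\it Base points.} They are distinct by (P1), since a non-constant complex affine function is not constant on a real hyperplane. Let $w$ be a base point other than $\pm p_j$. By (P2) we can keep the $j$th diagonal fixed, and so keep $p_j$ fixed, while the $\zeta$-coordinate of $w$ moves through an open set. So $w$ is generically not on $\Lambda$.

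{\it Inner points of another block $G'$.} By (P3), the pairs of $G'$ take generic values on $S$. So its points are continuous and distinct, by the computation just made for $G$ (applied with any choice of triple). When the auxiliary points of $G'$ vary, each inner point of $G'$ covers an open set, while $\Lambda$ and all points that are not inner points of $G'$ stay fixed. This proves the Claim.

\medskip
Now approach a generic point of $S$ through parameters for which, after rescaling, two of the $a_i$ are real and the third is not. By \eqref{special}, $m$ tends to $\pm a_1a_2/a_3$, $\pm a_1a_3/a_2$ or $\pm a_2a_3/a_1$, according to our choice. These are three distinct points of $\Lambda$. Each lies on the circle through the other three points of the quadruple, so that circle is $\Lambda$. By the Claim, those three points belong to the pairs of $T_{jk}$.

Two of the three belong to different pairs, so they lie in a Miquel quadruple of $m$. Return to generic parameters. The circle of that Miquel quadruple has three distinct points in common with the circle of our quadruple, so the two circles are equal. The quadruples are different, so this circle contains four points of which none is a Miquel point. That was excluded above.
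\end{proof}

\subsection{Proof of Proposition \ref{generic}}
Use the exponentials of the parameters as variables. They range over a product of disks of radius $\eta$. Represent each point of the configuration by a non-zero vector in $\C^2$ whose entries are polynomials in these variables and their conjugates. For a Miquel point such a vector is given by Cramer's rule, after sending the known common point of two of its circles to infinity.

For a quadruple, let $F$ be the signed area of the triangle formed by the three terms of its Pl\"ucker relation. This is a real polynomial of bounded degree in a bounded number of variables. The sides of the triangle are bounded, so $|F|\lesssim\text{gap}$.

We claim that $\sup|F|$ has a positive lower bound, for all large $K$ and all quadruples other than Miquel quadruples. Up to renaming variables, there are only finitely many possibilities for the linear parts of the base points involved and for the way the blocks involved are attached to them. For each possibility, $F$ depends continuously on the constant terms, which range over a compact set modulo $2\pi i$. If the claim failed, we could pass to a limit with $K\to\infty$ in which $F$ vanishes identically. Since $\delta\to0$, the cells involved are exact parallelograms in the limit. This contradicts Lemma \ref{accident}.

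The number of quadruples is $\lesssim K^4$. By Theorem \ref{remez} there is a constant $c'$ such that, for each of these $F$, the set where $|F|<K^{-c'}$ has relative volume $\lesssim K^{-5}$. For large $K$ some choice of parameters avoids all these sets. Then all the gaps in question are at least $K^{-c'-1}$.

Finally, any two points lie in a quadruple containing at least two Miquel points, and this is not a Miquel quadruple. Its $F$ is non-zero, so the two points are distinct.\qed

\section{Appendix on the Comparison Map}\label{appB}

Here we prove Proposition \ref{comparison}. As in \cite{AG}, we use McCord's criterion \cite[Theorem 6]{Mc}: a map is a weak homotopy equivalence if it is one over each member of a basis of its codomain. Fix $\varphi\in P$ with support $S$, and put $N=N(\varphi,\epsilon)$. It is enough to show that $N$ and $f^{-1}(N)$ are weakly contractible for all small $\epsilon$.

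\medskip
{\it The set $N$.} Let
$$\widetilde N=\{p\in\C^N\mid\ph(p)\in P,\ \ |p_s|=1\text{ for }s\in S,\ \ |p-\varphi|<\epsilon\},$$
where $\C^N$ denotes the ambient space of $P$ with the sup norm. For small $\epsilon$ this set is contractible, by the local conic structure of semialgebraic sets \cite[Section 9.3]{BCR}. The map $\ph$ sends it to $N$. Any map $\psi$ from a sphere to $N$ lifts to $\widetilde N$: keep $\psi_s$ for $s\in S$, and for $s\notin S$ use
$$y\mapsto\tfrac\epsilon2\min\{1,\operatorname{dist}(y,\psi_s^{-1}(0))\}\,\psi_s(y).$$
This is continuous because $\psi_s^{-1}(0)$ is closed. So $N$ is weakly contractible.

\medskip
{\it The set $f^{-1}(N)$.} Let $p\in f^{-1}(N)$. The members of its chain that lie in $N$ are those whose support contains $S$. Their total weight is $t=\min_{s\in S}|p_s|>0$. Discarding the other members and renormalizing gives the point with coordinates $\ph(p_k)\min(|p_k|,t)/t$, which depends continuously on $p$. Straight lines therefore deform $f^{-1}(N)$ onto the set of convex combinations of chains in $N$. That set is
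$$\{p\in\Delta(P_S)\mid\max_{s\in S}|p_s-\varphi_s|<\epsilon\},$$
where $P_S$ consists of the elements of $P$ whose support contains $S$.

This is a sublevel set of a continuous non-negative semialgebraic function on a compact semialgebraic set. For small $\epsilon$ it is therefore homotopy equivalent to the zero set of the function \cite{Du}. The zero set is $\Delta({\uparrow}\varphi)$, a cone with apex $\varphi$.\qed

\end{document}
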